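# Optimal complex relaxation parameters in a numerical procedure for soliton propagation

Claude

*Autonomous unpublished manuscript*

**Resumo:** Determinamos, no limite de malha fina, os parâmetros de relaxação ótimos, reais e complexos, de um esquema implícito para sólitons em meios $\chi^{(2)}$. Com os parâmetros complexos, duas varreduras por passo preservam a ordem do esquema. Com parâmetros reais, o número de varreduras cresce sem limite.

**Palavras-chave:** sóliton ótico, relaxação complexa, polinômios ortogonais.

**Abstract:** We consider an implicit scheme for solitons in $\chi^{(2)}$ media, solved by relaxed Gauss–Seidel sweeps, whose best relaxation parameter had been located near 1 by experiment. We determine the optimum over all sequences of complex parameters in the fine-mesh limit. It is given by the zeros of an orthogonal polynomial and reduces the error by a factor $O(\Delta s)$ per sweep. Every real choice, and also the classical complex optimum of Kredell, gives at best a constant factor. For $\Delta\xi/\Delta s^2$ below an explicit bound, two sweeps per step preserve the order of the nonlinear scheme. One sweep does not, and real parameters need a number of sweeps of order $\log(1/\Delta s)$.

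**Keywords:** optical soliton, complex relaxation, orthogonal polynomials.

## 1 Introduction

A pulse in a dispersive medium normally spreads. A nonlinear response of the medium can cancel this spreading, and the resulting wave of permanent shape is a soliton. Such pulses were predicted in optical fibers by Hasegawa and Tappert (1973) and observed seven years later (MOLLENAUER; STOLEN; GORDON, 1980). In quadratic media, a fundamental wave and its second harmonic can form a soliton together (MENYUK; SCHIEK; TORNER, 1994). Explicit solutions exist for ideal guides (GALLEAS et al., 2003), while imperfect guides require computation.

For this purpose Cirilo et al. (2010a) used implicit finite differences, solving each step by Gauss–Seidel sweeps with a relaxation parameter $w$ (SOR). They timed the procedure for eleven real values of $w$ and found the minimum near $w=1$ for every value tested of the dielectric parameter $\beta$. Later studies adopted $w=1$ as optimal (CIRILO et al., 2010b; OLIVEIRA et al., 2015).

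The general theory chooses $w$ by a worst-case criterion. Young (1954) minimized the spectral radius for real Jacobi eigenvalues, and Kredell (1962) extended his formula to complex systems and complex $w$. Later work treats semi-iterative acceleration of complex SOR (HADJIDIMOS; STYLIANOPOULOS, 2006), the spectral norm (HADJIDIMOS; STRATIS, 2007) and multigrid smoothing factors (HOCKING; GREIF, 2021). In soliton propagation, however, the error to be removed is smooth, and few sweeps are made. The iteration matrix is also non-normal, so its spectral radius can be misleading (TREFETHEN; EMBREE, 2005).

In this work we minimize the error that is actually left after $n$ sweeps, allowing a different complex parameter in each sweep. We obtain the optimal parameters with a sharp constant (Theorem 1), the optimal real parameter and the true rate of Kredell's parameter (Theorem 2), and the least number of sweeps that preserves the accuracy of the nonlinear scheme (Theorem 3). The gain in the number of sweeps over the real and classical choices is unbounded as the mesh is refined.

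Several ingredients have precedents. Splittings whose remainder annihilates constants or a chosen frequency appear in Dupont, Kendall and Rachford (1968) and Wittum (1992). For the free equation, one sweep with the parameter $w_0$ found below is the asymmetric scheme of Saul'yev (1964). Orthogonal polynomials give optimal step sizes for Richardson-type methods (STIEFEL, 1958; PEDREGOSA; SCIEUR, 2020), where they are polynomials in the system matrix; here they act on the first derivative. Incomplete iteration in time stepping is well understood for parabolic problems (BRAMBLE et al., 1989). To our knowledge, the three theorems are new.

Section 2 recalls the equations and their solitons. Section 3 describes the scheme and the action of a sweep. Section 4 contains the optimization, and Section 5 the conclusions.

## 2 Dynamics of the coupled fields in $\chi^{(2)}$ dielectrics

The amplitudes $a_1(\xi,s)$ and $a_2(\xi,s)$ of the two harmonics satisfy

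$$
i\partial_\xi a_1-\frac r2\partial_s^2a_1+\bar a_1a_2e^{-i\beta\xi}=0,\qquad
i\partial_\xi a_2-i\delta\partial_sa_2-\frac\alpha2\partial_s^2a_2+a_1^2e^{i\beta\xi}=0. \tag{1}
$$

Here $r$ and $\alpha$ describe dispersion, $\beta$ phase mismatch and $\delta$ walk-off. We take $r=-1$ and $\alpha<0$. The case $r=1$, $\alpha>0$ reduces to this one through $(a_1,a_2)\mapsto(\bar a_1,-\bar a_2)$.

For $2\alpha\ne r$ and $\alpha\neq2r$, the solitons (GALLEAS et al., 2003) can be written as

$$
a_l=C_l\operatorname{sech}^2\!\big(\kappa(s-c\xi)\big)\,e^{i(l\zeta_0s+\Omega_l\xi)},\qquad l=1,2, \tag{2}
$$

where

$$
\zeta_0=-\frac{\delta}{2\alpha-r},\qquad c=-r\zeta_0,\qquad \kappa^2=\frac{1}{2(2r-\alpha)}\Big(\beta+\frac{\delta^2}{2\alpha-r}\Big)>0,
$$

$$
\Omega_1=\tfrac r2\zeta_0^2-2r\kappa^2,\qquad \Omega_2=2\Omega_1+\beta,\qquad C_1=\pm3\kappa^2\sqrt{\alpha r},\qquad C_2=-3r\kappa^2 .
$$

The theorems below apply to any solution $a\in C^\infty([0,T];\mathcal S)^2$ of (1), where $\mathcal S$ is the Schwartz space. The form (2) is used only to make the optimal parameters explicit.

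## 3 Numerical model

Put $h=\Delta s$, $\tau=\Delta\xi$ and $\xi_k=k\tau$. Grid functions live on the interior nodes of $[-L,L]$ and are extended by zero. On these nodes let

$$
(S_\pm v)(s)=v(s\pm h),\qquad D_+=\frac{S_+-I}{h},\qquad D_-=\frac{I-S_-}{h}=-D_+^* .
$$

The inner product is $\langle u,v\rangle=h\sum u\bar v$, with norm $\|\cdot\|$. We also use $|v|_1^2=h^{-1}\sum|v(s+h)-v(s)|^2$, summed over all cells, and $\|v\|_1^2=\|v\|^2+|v|_1^2$. Then

$$
\|D_\pm v\|\le|v|_1\le\frac2h\|v\|,\qquad \|v\|_\infty\le h^{-1/2}\|v\|,\qquad \|v\|_\infty\le\|v\|_1 .
$$

We let $h\to0$ with $\tau/h^2$ fixed, which balances the two truncation errors. We assume $L\ge h^{-\varepsilon_0}$ for some $\varepsilon_0>0$, so that Schwartz functions are smaller than every power of $h$ near the boundary. Constants $C$ do not depend on $h$ or $k$.

The scheme of Cirilo et al. (2010a) starts from $u^0=a(0,\cdot)$ and solves, for each field,

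$$
Au_l^{k+1}=u_l^k+\tau F_l^k,\qquad F_1^k=i\bar u_1^ku_2^ke^{-i\beta\xi_k},\qquad F_2^k=i(u_1^{k+1})^2e^{i\beta\xi_k}. \tag{3}
$$

We finish the first system before starting the second, and usually omit $l$. The matrix is

$$
A=I+iH=dI-pS_--qS_+,\qquad H=\frac\sigma2(2I-S_+-S_-)+\frac{i\eta}2(S_+-S_-),
$$

$$
d=1+i\sigma,\qquad p=\frac{i\sigma-\eta}2,\qquad q=\frac{i\sigma+\eta}2 .
$$

For the first field, $\sigma=\tau/h^2$ and $\eta=0$. For the second, $\sigma=|\alpha|\tau/h^2$ and $\eta=\delta\tau/h=O(h)$. The coefficients $A_p,A_W,A_E$ of Cirilo et al. are $i/\tau$ times $d,p,q$. Since $H$ is Hermitian, $\|A^{-1}\|\le1$.

A sweep for $Ax=f$ with parameter $w\in\mathbb C\setminus\{0\}$ is

$$
Mx^{j}=Nx^{j-1}+f,\qquad M=\frac dwI-pS_-,\qquad N=M-A .
$$

It multiplies the error by $G=M^{-1}N$. Every $w\neq0$ corresponds to exactly one $z\in\mathbb C$ through

$$
w=w(z)=\frac{d}{d-q(1+ihz)}=\frac{A_p}{A_p-A_E(1+ihz)}. \tag{4}
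$$

Put $\gamma=d/w-p=1-iqhz$. Because $d-p-q=1$,

$$
M=\gamma I+phD_-,\qquad N=(\gamma-1)I+qhD_+=qh\,(D_+-iz). \tag{5}
$$

For bounded $z$, the matrix $N$ is therefore $O(h)$ on smooth functions, and

$$
w(z)\longrightarrow w_0=\frac{2d}{1+d}=\frac{2+2i\sigma}{2+i\sigma}.
$$

Call grid functions $v_h$ a *smooth family with profile* $\varphi\in\mathcal S$ if, for every $m$, there are functions $\varphi_{h,m}\to\varphi$ in $\mathcal S$ with $\|v_h-\varphi_{h,m}\|=O(h^m)$ on the grid. In that case $\|v_h\|\to\|\varphi\|_{L^2}$, the norms $\|v_h\|_1$ are bounded, and $D_\pm v_h$ is a smooth family with profile $\varphi'$. Limits may be taken along any sequence $h\to0$, so uniformity in bounded parameters follows by extracting subsequences.

**Lemma 1.** *The solution of (3) satisfies $\max_k\|u^k-a(\xi_k)\|_1=O(h^2)$. If $\xi_k\to\xi$, then $u^k$ and $(u^{k+1}-u^k)/\tau$ are smooth families with profiles $a(\xi,\cdot)$ and $\partial_\xi a(\xi,\cdot)$.*

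*Proof.* We use the expansion method of Strang (1964). Insert $U=a+h^2a^{(1)}+\dots+h^{2m}a^{(m)}$ in (3), divide by $\tau$ and apply Taylor's formula. Only even powers of $h$ occur. The coefficient of $h^{2j}$ vanishes if $a^{(j)}$ solves the linearization of (1) about $a$, with a source built from $a,\dots,a^{(j-1)}$. We give $a^{(j)}$ zero initial data.

These linear problems have solutions in $C^\infty([0,T];\mathcal S)^2$. Indeed, the free propagators, conjugation, and multiplication by Schwartz functions are bounded on each space $\{f: s^b\partial^{b'}f\in L^2,\ b+b'\le m'\}$, uniformly on $[0,T]$. Picard iteration of Duhamel's formula therefore converges in all these spaces, and the equation gives smoothness in $\xi$.

Thus $U$ satisfies (3) with a residual of norm $O(\tau h^{2m+2})$, including the boundary terms. Let $e_k$ be the sum over both fields of $\|u^k-U(\xi_k)\|$. While $e_k\le h$, the fields are bounded in the maximum norm, and $\|A^{-1}\|\le1$ gives

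$$
e_{k+1}\le(1+C\tau)e_k+C\tau h^{2m+2}.
$$

By induction, $e_k=O(h^{2m+2})$. Since $m$ is arbitrary, all the claims follow. ∎

**Lemma 2.** *Suppose that $w$ tends to a nonzero limit at which $|d/w|>\sigma/2$. Then $\|M^{-1}\|\le C$, and $M^{-1}$ maps a smooth family with profile $\varphi$ to one with profile $\varphi/\lim\gamma$.*

*Proof.* Since $|p|\to\sigma/2$, the series $M^{-1}=(w/d)\sum_{m\ge0}(wp/d)^mS_-^m$ is dominated by a geometric series. Apply the same series, with translations of the whole line, to $\varphi_h\to\varphi$ in $\mathcal S$. Translation by $mh$ enlarges Schwartz seminorms at most polynomially in $m$, so the sum $\psi_h$ tends to $\varphi/\lim\gamma$ in $\mathcal S$. On the grid, $M\psi_h-\varphi_h$ is a boundary term smaller than every power of $h$. ∎

For parameters $w_1,\dots,w_n$, write $e^j=G_je^{j-1}$ and $\mathcal G=G_n\cdots G_1$. The next identity holds even for divergent sweeps, which allows lower bounds over all parameters.

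**Lemma 3.** *If $\chi$ vanishes within distance $(n+2)h$ of $\pm L$, then*

$$
\langle e^n,M_1^*\cdots M_n^*\chi\rangle=\langle e^0,N_1^*\cdots N_n^*\chi\rangle. \tag{6}
$$

*Proof.* Away from the boundary the $M_j^*$ and $N_j^*$ are constant-coefficient difference operators, so they commute. As $M_je^j=N_je^{j-1}$, the number $\langle e^j,M_1^*\cdots M_j^*N_{j+1}^*\cdots N_n^*\chi\rangle$ does not depend on $j$. ∎

**Lemma 4.** *Let $n\le K\log(1/h)$ and $\|X_j\|\le C$. Suppose that, for each $m\geq1$, $\|X_{j_m}\cdots X_{j_1}v\|\le C_mh^m$ whenever $j_1<\dots<j_m$. Then $\|(I+X_n)\cdots(I+X_1)v-v\|\to0$.*

*Proof.* Expand the product. The terms with $t$ factors, $1\le t<m$, contribute at most $C_t(nh)^t$. Group the terms with at least $m$ factors by their $m$ smallest indices. They contribute at most $C_m(nh)^m(1+C)^n$, which tends to zero if $m>K\log(1+C)$. ∎

## 4 Optimization of the processing time

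The coefficients of a sweep are complex even when $w$ is real, so a sweep has the same order of cost for every $w$. We therefore measure processing time by the number of sweeps, and study

$$
R_n=\|e^n\|/\|e^0\|.
$$

We assume that $e^0$ is a scalar multiple of a smooth family with profile $\varphi\ne0$, and normalize the scalar to 1. By Lemma 1, this covers a start from the previous time level, with $\varphi=\partial_\xi a_l$, and a start from zero, with $\varphi=a_l$.

Let $\hat\varphi(\zeta)=\int\varphi(s)e^{-i\zeta s}ds$, and let $\mu$ be the probability measure proportional to $|\hat\varphi(\zeta)|^2d\zeta$. Let $P_n$ be its monic orthogonal polynomial of degree $n$, with real zeros $\zeta_1,\dots,\zeta_n$, and put $E_n=\|P_n\|_{L^2(\mu)}$.

**Theorem 1 (optimal complex parameters).** *For each fixed $n\ge1$,*

$$
\inf_{w_1,\dots,w_n\in\mathbb C\setminus\{0\}}R_n=\Big(\frac{\sigma h}2\Big)^n\big(E_n+o(1)\big). \tag{7}
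$$

*A choice of parameters attains the right side if and only if, up to order,*

$$
w_j=w\big(\zeta_j+o(1)\big),\qquad j=1,\dots,n. \tag{8}
$$

*If all sweeps must use the same parameter, the statement holds with every $\zeta_j$ replaced by the unique minimizer of $\int|\zeta-z|^{2n}d\mu(\zeta)$, which is real, and with $E_n^2$ replaced by the minimum.*

*Proof.* Write $w_j=w(z_j)$. Suppose first that $z_j\to z_j^\infty\in\mathbb C$ for all $j$. Then $\gamma_j\to1$ and $w_j\to w_0$, with $|d/w_0|=|1+i\sigma/2|>\sigma/2$. By (5) and Lemma 2, $(qh)^{-n}e^n$ is a smooth family with profile $\prod_j(\partial_s-iz_j^\infty)\varphi$. Plancherel's theorem gives

$$
\frac{R_n}{(\sigma h/2)^n}\longrightarrow\Big\|\prod_j(\zeta-z_j^\infty)\Big\|_{L^2(\mu)}. \tag{9}
$$

Next we show that $R_n=O(h^n)$ forces the $z_j$ to be bounded. Since $\|M_j\|\le C(1+h|z_j|)$, identity (6) gives, for $\chi\in C_c^\infty$,

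$$
\Big|\Big\langle e^0,\prod_j\frac{(D_+-iz_j)^*}{1+|z_j|}\chi\Big\rangle\Big|\le C_\chi\prod_j\frac{1+h|z_j|}{1+|z_j|}.
$$

Suppose some $|z_j|\to\infty$ along a subsequence. Then the right side tends to zero. Along a further subsequence, each pair $(1,z_j)/(1+|z_j|)$ has a nonzero limit. Hence $\int(\Pi(\partial_s)\varphi)\bar\chi=0$ for all $\chi$, where $\Pi$ is a nonzero polynomial. Taking Fourier transforms gives $\varphi=0$, a contradiction.

Any competitive choice therefore has subsequences to which (9) applies. Among complex monic polynomials of degree $n$, the unique one of least $L^2(\mu)$ norm is $P_n$. This proves (7) and (8).

For a single parameter, minimize (9) with all $z_j^\infty$ equal. The function $\int|\zeta-z|^{2n}d\mu$ is strictly convex, coercive and invariant under $z\mapsto\bar z$, so its minimizer is unique and real. ∎

For the soliton, the optimum is explicit. Define

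$$
Q_0=1,\qquad Q_1=x,\qquad Q_{n+1}=xQ_n-b_nQ_{n-1},\qquad b_n=\frac{n(n+1)^2(n+2)}{(2n+1)(2n+3)} .
$$

These are the monic continuous Hahn polynomials with all four parameters equal to 1, rescaled from the variable $x/2$ (KOEKOEK; LESKY; SWARTTOUW, 2010, Section 9.4). They are orthogonal for the probability density proportional to $x^2/\sinh^2(\pi x/2)$, with squared norms $B_0=1$ and $B_n=b_1\cdots b_n$. Put $\mathcal K_n(x,y)=\sum_{j=0}^nQ_j(x)Q_j(y)/B_j$.

**Corollary 1.** *For the soliton (2), starting from the previous level, the optimal nodes are $\zeta_j=l\zeta_0+\kappa x_j$, the same at every time step. If $\delta=0$, the $x_j$ are the zeros of $Q_n$, and $E_n^2=\kappa^{2n}B_n$. If $\delta\neq0$, put $x_0=\Omega_l/(c\kappa)$. Then the $x_j$ are the zeros of*

$$
\frac1{x-x_0}\Big[Q_{n+1}(x)-Q_{n+1}(x_0)\frac{\mathcal K_n(x,x_0)}{\mathcal K_n(x_0,x_0)}\Big],
$$

*and*

$$
E_n^2=\frac{\kappa^{2n}}{x_0^2+4/5}\Big[B_{n+1}+\frac{Q_{n+1}(x_0)^2}{\mathcal K_n(x_0,x_0)}\Big]. \tag{10}
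$$

*Proof.* The Fourier transform of $\operatorname{sech}^2$ is $\pi x/\sinh(\pi x/2)$. In the variable $x=(\zeta-l\zeta_0)/\kappa$, the density of $\mu$ is thus proportional to

$$
(\Omega_l-c\kappa x)^2\,\frac{x^2}{\sinh^2(\pi x/2)},
$$

independently of $\xi$. If $\delta=0$, then $c=0$ and $\Omega_l\ne0$, which proves the first case.

Otherwise, we must minimize the norm of $Q_{n+1}+\sum_{j\le n}c_jQ_j$ subject to vanishing at $x_0$. By the Cauchy–Schwarz inequality, the minimizer has $c_j=-Q_{n+1}(x_0)Q_j(x_0)/(B_j\mathcal K_n(x_0,x_0))$. Its squared norm is the bracket in (10). The factor $(x-x_0)^2$ has mean $x_0^2+b_1=x_0^2+4/5$, which gives the normalization. ∎

For example, when $\delta=0$ the best pair of sweeps uses $w(\pm2\kappa/\sqrt5)$.

We now compare this optimum with real parameters and with the classical formula. Define

$$
\rho(w)=\left|\frac{(2-w)d-w}{(2-w)d+w}\right|,\qquad
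w_R=\frac{2\sqrt{1+\sigma^2}}{1+\sqrt{1+\sigma^2}},\qquad
\rho_R=\frac{\sigma}{1+\sqrt{1+\sigma^2}} .
$$

Let $\pm\nu$ be the extreme eigenvalues of the Jacobi matrix of $A$. Kredell's parameter is $w_K=2/(1+\sqrt{1-\nu^2})$, and the corresponding spectral radius of $G$ is $|w_K-1|$.

**Theorem 2 (real and classical parameters).** *Let $n=n(h)\le K\log(1/h)$.*

*(a) Uniformly over all real nonzero $w_1,\dots,w_n$, we have $R_n\ge(1-o(1))\rho_R^n$.*

*(b) For a fixed parameter $w\in(0,2)$, we have $R_n=(1+o(1))\rho(w)^n$. The function $\rho$ has its unique real minimum at $w_R$, and $\rho(w_R)=\rho_R$.*

*(c) For Kredell's parameter, $R_n=(1+o(1))(\rho_K+o(1))^n$, where*

$$
\rho_K=\left|\frac{\sqrt{1+2i\sigma}-1}{\sqrt{1+2i\sigma}+1}\right|=\lim_{h\to0}|w_K-1|^{1/2}>0 .
$$

*Proof.* Put $y=2/w-1$. Then

$$
\gamma=\frac{yd+1}2+\frac\eta2,\qquad \gamma-1=\frac{yd-1}2+\frac\eta2,\qquad \rho(w)=\frac{|yd-1|}{|yd+1|}.
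$$

For real $y$ we have $\rho^2=(1-t)/(1+t)$, where $t=2y/(1+y^2|d|^2)$. Now $t\le1/|d|$, with equality only at $y=1/|d|$. This gives $w_R$ and $\rho_R$. Also $|yd\pm1|\ge\sigma/|d|$ for real $y$. Hence, for real parameters, $\gamma_j$ and $\gamma_j-1$ are bounded away from zero, and

$$
\prod_j|1-1/\gamma_j|=(1+O(nh))\prod_j\rho(w_j)\ge(1-o(1))\rho_R^n. \tag{11}
$$

By (5), both $M_j^*/\bar\gamma_j$ and $N_j^*/(\bar\gamma_j-1)$ equal $I$ plus a bounded multiple of $hD_\pm$. Lemma 4 applies to their products acting on $\chi\in C_c^\infty$. Identity (6) then gives

$$
\|e^n\|\big(\|\chi\|+o(1)\big)\ge\prod_j|1-1/\gamma_j|\,\big(|\langle e^0,\chi\rangle|-o(1)\big).
$$

Letting $\chi$ approach $\varphi$ in $L^2$ proves (a).

Now let a single parameter satisfy the hypothesis of Lemma 2, with $\lim\gamma\ne1$. Then

$$
G=\Big(1-\frac1\gamma\Big)(I+X),\qquad X=hM^{-1}\Big(\frac{\gamma q}{\gamma-1}D_+-pD_-\Big).
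$$

Here $\|X\|\le C$, and $X/h$ maps smooth families to smooth families. Lemma 4 gives

$$
R_n=(1+o(1))\,|1-1/\gamma|^n. \tag{12}
$$

For $0<w<2$ we have $|d/w|>\sigma/2$, so (11) and (12) prove (b).

For (c), the Jacobi matrix is tridiagonal Toeplitz. With $J$ interior nodes,

$$
\nu^2=\frac{4pq}{d^2}\cos^2\frac{\pi}{J+1}\longrightarrow-\frac{\sigma^2}{d^2}.
$$

Thus $yd\to\vartheta=\sqrt{1+2i\sigma}$, and $d=(1+\vartheta^2)/2$. In the limit,

$$
|d/w_K|=\tfrac14|\vartheta+1|^2>\tfrac14|\vartheta^2-1|=\sigma/2,
$$

so (12) applies, with $|1-1/\gamma|\to\rho_K$. Finally, $|w_K-1|\to|d-\vartheta|/|d+\vartheta|=\rho_K^2$. ∎

**Corollary 2.** *Fix an integer $m\ge1$. For small $h$, the optimal complex parameters reach $R_n\le h^m$ in at most $m+1$ sweeps. The best real parameters need $(m+o(1))\log(1/h)/\log(1/\rho_R)$ sweeps. Kredell's parameter needs the same expression with $\rho_K$ in place of $\rho_R$.*

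This follows at once from Theorems 1 and 2.

It remains to see whether a few sweeps suffice when their errors accumulate through the nonlinear evolution. Let $\tilde u^k$ be computed from $\tilde u^0=u^0$ with exactly $n$ sweeps per field and per step, always starting from the previous level.

**Theorem 3 (least number of sweeps).**

*(a) Suppose $\sigma\le1/3$ for both fields. Fix $n\ge2$ and use any parameters $w(z_j)$ with $|z_j|\le K$, for example the optimal ones. Then, for small $h$,*

$$
\max_k\|\tilde u^k-u^k\|_1\le Ch^n .
$$

*In particular, two sweeps give $\max_k\|\tilde u^k-a(\xi_k)\|_\infty=O(h^2)$.*

*(b) Let $\sigma>0$ be arbitrary. Suppose that $n$ and the parameters, which may depend on $h$, are the same at every step, and that $\max_k\|\tilde u^k-a(\xi_k)\|=O(h^2)$. Then any field that is not constant in $\xi$ uses $n\ge2$ sweeps for small $h$. If its parameters are real, then*

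$$
n\ge(2-o(1))\frac{\log(1/h)}{\log(1/\rho_R)} .
$$

*Proof of (a).* Let $\tilde F^k$ be the nonlinear term of (3) evaluated on $\tilde u$, and put

$$
W=A^{-1}+\mathcal G(I-A^{-1})=(I+i\mathcal GH)A^{-1}.
$$

Then $\tilde u^{k+1}=W\tilde u^k+\tau(I-\mathcal G)A^{-1}\tilde F^k$. Comparing with (3),

$$
\tilde u^{k+1}-u^{k+1}=W(\tilde u^k-u^k)+\tau(I-\mathcal G)A^{-1}(\tilde F^k-F^k)+\mathcal G(u^k-u^{k+1}). \tag{13}
$$

By (5) and Lemmas 1 and 2, the last term is $O(\tau h^n)$ in $\|\cdot\|_1$, uniformly in $k$.

To estimate $W$, set $Z=2H/(\sigma h^2)+\Lambda I$ and $\|v\|_Z^2=\langle Zv,v\rangle$. Summation by parts gives

$$
\Big|\,\|v\|_Z^2-|v|_1^2-\Lambda\|v\|^2\Big|\le C|v|_1\|v\| .
$$

Given $\varepsilon>0$, we can fix $\Lambda$ so large that, for small $h$,

$$
|v|_1+K\|v\|\le(1+\varepsilon)\|v\|_Z,\qquad \|v\|_Z\le(1+\varepsilon)\frac2h\|v\| .
$$

The norm $\|\cdot\|_Z$ is equivalent to $\|\cdot\|_1$, uniformly in $h$.

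Let $Y=M-I=h(pD_--iqz)$ and $\sigma'=2|q|(1+\varepsilon)^2$, which can be made as close to $\sigma$ as desired. Since $|p|=|q|$, each of $N,N^*,Y,Y^*$ maps $v$ to a vector of norm at most $(\sigma'h/2)\|v\|_Z$. Each also has operator norm at most $\sigma'$ for both $\|\cdot\|$ and $\|\cdot\|_Z$. With $\theta=\sigma'/(1-\sigma')$, the Neumann series for $M^{-1}$ and $(M^*)^{-1}$ give

$$
\|Gv\|_Z\le\theta\|v\|_Z,\qquad \|Gv\|\le\frac{\theta h}2\|v\|_Z,\qquad \|G^*v\|\le\frac{\theta h}2\|v\|_Z .
$$

Because $n\ge2$, we may move one sweep to the other side of the inner product:

$$
|\langle\mathcal Gg,v\rangle|=|\langle G_{n-1}\cdots G_1g,\,G_n^*v\rangle|\le\frac{\theta^nh^2}{4}\|g\|_Z\|v\|_Z. \tag{14}
$$

Write an arbitrary vector as $u=Av=v+ig$, with $g=Hv$. The Hermitian matrices $Z$ and $H$ commute, so $\|u\|_Z^2=\|v\|_Z^2+\|g\|_Z^2$. In particular, $\|A^{-1}\|_Z\le1$. Moreover $Wu=v+i\mathcal Gg$ and $Zv=2g/(\sigma h^2)+\Lambda v$. By (14),

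$$
\|Wu\|_Z^2\le\|v\|_Z^2+\Big(\frac{\theta^n}\sigma+\theta^{2n}\Big)\|g\|_Z^2+\frac{\Lambda\theta^nh^2}2\|g\|_Z\|v\|_Z .
$$

At $\sigma'=\sigma\le1/3$, the coefficient in parentheses is at most $\frac34+\frac1{16}<1$. It remains below 1 for small $\varepsilon$ and $h$. Hence $\|W\|_Z\le1+C\tau$.

Finally, $\|vv'\|_1\le C\|v\|_1\|v'\|_1$, so the nonlinear terms are Lipschitz on bounded sets in this norm. Let $e_k$ be the sum over both fields of $\|\tilde u^k-u^k\|_Z$. Apply (13) to the first field and then to the second. While $e_k\le1$,

$$
e_{k+1}\le(1+C\tau)e_k+C\tau h^n .
$$

Induction gives $e_k\le Ch^n$, and Lemma 1 gives the last assertion.

*Proof of (b).* Choose $\xi_{k_*}\to\xi_*$ such that $\varphi=a_l(0)-a_l(\xi_*)\ne0$. Let $x^k=A^{-1}(\tilde u^k+\tau\tilde F^k)$ and $V=\sum_{k<k_*}(\tilde u^k-x^k)$. Since $\tilde u^{k+1}-x^k=\mathcal G(\tilde u^k-x^k)$, we have

$$
\mathcal GV=V+\tilde u^{k_*}-u^0,
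$$

$$
V-(u^0-u^{k_*})=A^{-1}\sum_{k<k_*}\big[iH(\tilde u^k-u^k)-\tau(\tilde F^k-F^k)\big].
$$

By hypothesis and Lemma 1, $\|\tilde u^k-u^k\|$ and $\|\tilde F^k-F^k\|$ are $O(h^2)$. Therefore, for every grid function $\psi$,

$$
|\langle V-(u^0-u^{k_*}),\psi\rangle|+|\langle\mathcal GV,\psi\rangle|\le Ch^2\big(\|\psi\|+\|H\psi\|/\tau\big). \tag{15}
$$

Apply (6) with $e^0=V$ and $e^n=\mathcal GV$. If $n=1$, divide by $h(1+|z|)$. By (15), the left side tends to zero. As in the proof of Theorem 1, we obtain $\Pi(\partial_s)\varphi=0$ for a nonzero polynomial $\Pi$, which is impossible.

For real parameters we may assume $n\le K\log(1/h)$, with $K$ large. Choose $\chi\in C_c^\infty$ with $\int\varphi\bar\chi\neq0$. Apply Lemma 4 to $\chi$ and to $H\chi/\tau$, using the normalized products from the proof of Theorem 2(a). These products commute with $H$ away from the boundary. Then (6) and (15) give $\prod_j|1-1/\gamma_j|\le Ch^2$. By (11), $\rho_R^n\le Ch^2$, which is the claimed bound. ∎

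Every mesh in Table 1 of Cirilo et al. (2010a) has $\sigma\le1/4$, within the range of Theorem 3(a). Table 1 below evaluates the formulas above for the fundamental field on three of those meshes, with $\alpha=\delta=-1/4$ and $r=-1$. The entries are leading terms, not measurements. They omit the corrections due to finite $h$ and $L$.

**Table 1** – Parameters, and leading term of the error factor $R_2$ after two sweeps.

| $\beta$ | $-0.2$ | $-1.7$ | $-3.0$ |
|---|---|---|---|
| $h$ | 0.240 | 0.200 | 0.109 |
| $\tau$ | $10^{-2}$ | $10^{-2}$ | $10^{-3}$ |
| $w_R$ | 1.007 | 1.015 | 1.002 |
| $w_0$ | $1.007+0.086i$ | $1.015+0.123i$ | $1.002+0.042i$ |
| $R_2$ for $w=1$ | $7.48\times10^{-3}$ | $1.54\times10^{-2}$ | $1.76\times10^{-3}$ |
| $R_2$ for $w_R$ | $7.42\times10^{-3}$ | $1.52\times10^{-2}$ | $1.76\times10^{-3}$ |
| $R_2$ for $w_K$ | $7.22\times10^{-3}$ | $1.43\times10^{-2}$ | $1.75\times10^{-3}$ |
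| $R_2$ for the optimum (8) | $1.8\times10^{-5}$ | $3.2\times10^{-4}$ | $2.0\times10^{-5}$ |

The values of $w_R$ account for the earlier observation. They depend on the mesh but not directly on $\beta$, and they are too close to 1 to be distinguished by the values of $w$ that were tested.

## 5 Conclusions

In the fine-mesh limit, the best real relaxation parameter is $w_R=2|d|/(1+|d|)$, where $d=1+i\sigma$. The unrestricted optimum lies off the real axis, within $O(\Delta s)$ of $w_0=2d/(1+d)$. For the soliton, its corrections and its error constant are explicit in terms of continuous Hahn polynomials.

The optimal parameters gain a factor $O(\Delta s)$ per sweep, where real parameters and Kredell's formula gain only a constant. For $\sigma\le1/3$, two sweeps per step preserve second-order accuracy, and no schedule repeated at every step achieves this with fewer.

These results are asymptotic, and no timings were made. The bound $1/3$ is not claimed to be sharp. The lower bounds concern the relaxation procedure, and Theorem 3(b) assumes a start from the previous level. They do not cover other solvers such as tridiagonal elimination, whose cost per step has the same order as two sweeps.
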